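\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}

\title{The Approximability of Optimal Labelings for Temporal Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Minimum Aged Labeling} (MAL) we assign as few time-labels as possible to the edges of an $n$-vertex graph of diameter $D$, so that every vertex reaches every other one along increasing labels by a deadline $a$. No hardness result was known for $a>D$, and no sublinear approximation was known for general instances.

We show that the best approximation ratio for MAL is $n^{\Theta(1)}$. We give a randomized $\tilde O(\sqrt n)$-approximation for every graph and every deadline. We also prove that MAL is NP-hard to approximate within a fixed power of $n$, even on graphs with $(1+o(1))n$ edges and even when $a=\lfloor D+D^{1-\eta}\rfloor$, for any fixed $\eta>0$.

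We further show that twice the diameter is a sharp threshold. An additive error of $2$ is known to be achievable when $a\geq 2D$. For all fixed $D$ and $a\geq3$ with $D\leq a\leq 2D-1$, we prove that MAL is NP-hard and has no $2^{\log^{1-\epsilon}n}$-approximation unless NP has quasi-polynomial-time algorithms. This bound also holds for the \emph{Diameter Constrained Spanning Subgraph} problem (DCSS).
\end{abstract}

\section{Introduction}

Suppose that every depot of a road network holds parcels for every other depot. A trip along one road takes an hour and exchanges parcels between its two ends, and all parcels are due after $a$ hours. With a generous deadline, one can bring everything to a central depot and send it out again, using about two trips per depot. With a tight deadline this is too slow, and a ring of $n$ depots may already need $\Omega(n^2)$ trips~\cite{KMMS}. We ask: \emph{How well can the minimum number of trips be approximated, and how much extra time makes the problem easy?}

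This is the \emph{Minimum Aged Labeling} problem (MAL). Mertzios, Michail and Spirakis~\cite{MMS} introduced it, and Klobas et al.~\cite{KMMS} proved it NP-complete on undirected graphs when $a$ equals the diameter $D$. Carnevale, D'Angelo and Olsen~\cite{CDO} studied its approximability. For $a=D$ they proved lower bounds of $\Omega(\log n)$ unless $\mathrm{P}=\mathrm{NP}$, and of $2^{\log^{1-\epsilon}n}$ unless $\mathrm{NP}\subseteq\mathrm{QP}=\mathrm{DTIME}(2^{\mathrm{polylog}(n)})$. Their upper bounds include a ratio of $O(Dn^{3/5+\epsilon})$ in general, a ratio of $O(\sqrt{n\log n})$ for $a\geq\lceil 3D/2\rceil$, and an additive error of $2$ for $a\geq2R$, where $R\leq D$ is the radius. They asked whether MAL is NP-hard for $D<a<2D+2$, and whether their lower bounds persist for $D<a<2R$.

\paragraph*{Our results.}
Table~\ref{tab} compares our three theorems with the earlier bounds.

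\noindent\emph{Hardness of approximation.}
Theorem~\ref{thm:threshold} extends the almost polynomial lower bound to all fixed pairs with $D\leq a\leq2D-1$ and $a\geq3$. Thus the last unit of time, from $2D-1$ to $2D$, turns an almost polynomial gap into an additive error of $2$. This answers both questions for every age below $2D$.

Theorem~\ref{thm:poly} lets the age be part of the input and raises the lower bound to a power of $n$, assuming only $\mathrm{P}\neq\mathrm{NP}$. The reduction is deterministic and does not use the PCP theorem. Its graphs have $(1+o(1))n$ edges, so the static problem DCSS is trivial to approximate on them. The exponent we obtain is very small.

\noindent\emph{Approximation algorithms.}
Theorem~\ref{thm:alg} gives a ratio of $O(\sqrt n\log^{5/2}n)$ with no condition on $a$ or $D$. It also covers the Steiner version of MAL.

\begin{table}[ht]
\caption{Bounds for MAL. Here $\gamma>0$ is an absolute constant.}\label{tab}
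\centering\small
\begin{tabular}{|l|l|c|c|}
\hline
Age & Type of bound & Previously~\cite{CDO} & This paper\\\hline
$a=D$ & lower, $\mathrm{P}\neq\mathrm{NP}$ & $\Omega(\log n)$ & $n^{\gamma}$\\
$D<a\leq D+D^{1-\eta}$ & lower, $\mathrm{P}\neq\mathrm{NP}$ & none & $n^{\gamma\eta}$\\
fixed $D<a\leq2D-1$ & lower, $\mathrm{NP}\not\subseteq\mathrm{QP}$ & none & $2^{\log^{1-\epsilon}n}$\\
every $a\geq D$ & upper & $O(\min\{n,Dn^{3/5+\epsilon}\})$ & $O(\sqrt n\log^{5/2}n)$\\\hline
\end{tabular}
\end{table}

\paragraph*{Related Work.}
Hovav~\cite{Hov} gave constant-factor approximations for MAL on cycles, and on doubling graphs when $a\geq(1+\epsilon)D$. Axiotis and Fotakis~\cite{AF} studied the related problem of keeping few labels of a given temporal graph. Choudhary and Gold~\cite{CG} studied sparse subgraphs that approximately preserve the diameter.

Our proofs use several known ideas. The reduction for Theorem~\ref{thm:threshold} replicates the groups of a MIN-REP instance, as in~\cite{Kor,CDO}. Its new ingredient is an expander that halves the diameter but is useless to any sparse solution.

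In Theorem~\ref{thm:poly}, forcing paths by convexity goes back to Behrend~\cite{Beh}. It is used for distance preservers in~\cite{CE} and in a hardness reduction in~\cite{CK}. Polynomial gaps without PCPs were obtained from dispersers by Umans~\cite{Uma}, and from Reed--Solomon codes for the closest vector problem in~\cite{CVP}. Hoppenworth et al.~\cite{HLMT} use Reed--Solomon list recovery for lower bounds in online network design. We also use the bit gadget of~\cite{ACK}, and the fact that shifted requests need different labels, which underlies the bounds for cycles in~\cite{KMMS,Hov}.

Our algorithm combines LP rounding with random hubs, as do the spanner algorithms of~\cite{DK,BBMRY,CDKL}. Applying those methods directly to MAL is costly, because the time-expanded graph can have $\Theta(n^2)$ nodes. We avoid this loss by showing that a pair which can visit a hub at many different times has enough spare time to share its route with many other pairs.

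\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and $[k]_0=[k]\cup\{0\}$. The input graph $G=(V,E)$ is simple, undirected and connected, with $n$ vertices and diameter $D$. A \emph{label} is a pair $(e,t)$, where $e\in E$ and $t$ is a positive integer. A \emph{labeling} $\lambda$ is a set of labels, and its \emph{age} is the largest time it uses. It \emph{connects} $s$ to $u$ if some walk from $s$ to $u$ can be traversed using labels of $\lambda$ with strictly increasing times. Such a walk always contains a path with the same property.

\begin{definition}
Given $G$ and $a\geq D$, MAL asks for a smallest labeling of age at most $a$ that connects all ordered pairs of vertices. Its size is $\OPT(G,a)$. In \emph{Minimum Aged Steiner Labeling} (MASL), only the pairs from a given terminal set $S\subseteq V$ must be connected, and $a$ is at least their largest distance.
\end{definition}

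\begin{definition}
Given $G$ and $a\geq D$, DCSS asks for a spanning subgraph of diameter at most $a$ with the fewest edges. Their number is $\OPT_{\mathrm{s}}(G,a)$.
\end{definition}

The labeled edges of a feasible labeling form a subgraph of diameter at most $a$. Conversely, the edges of such a subgraph may be given all times in $[a]$. Hence~\cite{CDO}
\begin{equation}\label{eq:static}
\OPT_{\mathrm{s}}(G,a)\leq\OPT(G,a)\leq a\cdot\OPT_{\mathrm{s}}(G,a).
\end{equation}

We use the following folklore construction. The \emph{pivot labeling} at a vertex $v$ and a time $t\in[a]_0$ takes a shortest path tree rooted at $v$. Each edge between depths $i-1$ and $i$ receives those of the times $t-i+1$ and $t+i$ that lie in $[a]$. This uses at most two labels per tree edge, and connects $s$ to $u$ whenever $d_G(s,v)\leq t$ and $d_G(v,u)\leq a-t$.

Matrix norms are spectral norms. On nonnegative matrices the norm is monotone in the entries, and it is at most the geometric mean of the largest row sum and the largest column sum.

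\section{Hardness of Approximation}

\subsection{Every age below twice the diameter}

\begin{theorem}\label{thm:threshold}
Fix integers $D$ and $a\geq3$ with $D\leq a\leq2D-1$. On graphs of diameter exactly $D$, neither MAL nor DCSS with bound $a$ has a polynomial-time constant-factor approximation, unless $\mathrm{P}=\mathrm{NP}$. For every $\epsilon\in(0,1)$, neither has a polynomial-time $2^{\log^{1-\epsilon}n}$-approximation, unless $\mathrm{NP}\subseteq\mathrm{QP}$.
\end{theorem}

We reduce from MIN-REP. An instance is a bipartite graph with sides $A$ and $B$, each partitioned into \emph{groups}. We call its $Q=|A|+|B|$ vertices \emph{representatives}. Two groups are \emph{linked} if an edge joins them, and we may assume that every group is linked to some group. A \emph{cover} is a set of representatives that contains, for every two linked groups, both ends of an edge between them. Let $C^*$ be a smallest cover. The next theorem is due to Kortsarz and rests on the PCP and parallel repetition theorems.

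\begin{theorem}[\cite{Kor,Raz}]\label{thm:minrep}
The value $|C^*|$ cannot be approximated in polynomial time within any constant unless $\mathrm{P}=\mathrm{NP}$. For any $\epsilon\in(0,1)$, it cannot be approximated within $2^{\log^{1-\epsilon}Q}$ unless $\mathrm{NP}\subseteq\mathrm{QP}$.
\end{theorem}

Put $h=\lceil a/2\rceil$ and $k=\lfloor a/2\rfloor+1$. Then $2\leq h\leq k\leq D$ and $a\leq2k-1$. In this subsection implicit constants depend on $a$, and $Q$ is large. Let $p$ be a prime between $Q^{24a}$ and $2Q^{24a}$. We first construct the expander.

\begin{lemma}\label{lem:expander}
One can construct in polynomial time a graph $\Gamma$ on $\F_p^k$, with a loop at every vertex, such that:
\begin{enumerate}[i)]
\item any two vertices are joined by a walk with exactly $k$ edges;
\item for $L\geq1$, the adjacency matrix of any subgraph with at most $Lp^k$ edges has norm $O(\sqrt{Lp}\log^3p)$.
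\end{enumerate}
\end{lemma}
\begin{proof}
Let $P=\{(x,x^2,\dots,x^k):x\in\F_p\}$, and let $kP$ be its $k$-fold sumset. By Newton's identities a sum of $k$ points of $P$ determines the multiset of summands, so $|kP|\geq p^k/k!$. Hence, for any subset of $\F_p^k$, some translate of $kP$ covers a $1/k!$ fraction of it. Greedily we find a set $T\ni0$ of size $O(\log p)$ with $T+kP=\F_p^k$.

Consider the Cayley multigraph with generators $\pm(t+y)$, for $t\in T$ and $y\in P$, and let $\Gamma$ be its underlying graph. It has loops and satisfies (i). The multigraph has degree $\Delta=2p|T|$. Weil's bound~\cite{Wei} states that $|\sum_{x\in\F_p}e^{2\pi if(x)/p}|\leq(\deg f-1)\sqrt p$ when $0<\deg f<p$. So the nontrivial eigenvalues of the multigraph have absolute value at most $\mu=2k|T|\sqrt p$.

Given a subgraph as in (ii), let $U_i$ be the set of vertices whose row sum lies in $[2^i,2^{i+1})$. Then $|U_i|\leq2Lp^k/2^i$. By its row and column sums, the $U_i\times U_j$ block has norm at most $2\cdot2^{(i+j)/2}$. By comparison with the multigraph, its norm is also at most
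\[
\Delta\sqrt{|U_i||U_j|}/p^k+\mu\leq2L\Delta\cdot2^{-(i+j)/2}+\mu.
\]
The smaller bound is at most $2\sqrt{L\Delta}+\mu$, and there are $O(\log^2p)$ blocks.
\end{proof}

Call two representatives \emph{compatible} if they are adjacent or their groups are not linked. In particular, any two on the same side are compatible, even if they are equal.

We now construct $G$. Every vertex has a \emph{level}. Vertices of level less than $h$ are \emph{low}. Each low vertex has a \emph{side}, $A$ or $B$, and a \emph{position} in $\F_p^k$.
\begin{enumerate}
\item For each group and position there are $Q^2$ \emph{terminals}, of level $0$ and on the side of the group. So each group has $M=Q^2p^k$ terminals. For each side, position and level in $[h-1]$ there is one \emph{relay}. Terminals and relays are \emph{plain} vertices.
\item For a representative $c$, let $h_c=h$ if $a$ is even and $c\in B$, and let $h_c=h-1$ otherwise. For $i\in[h_c]$ and each $x\in\F_p^k$ whose first $i$ coordinates vanish, there is a \emph{tree vertex} $(c,i,x)$ of level $i$ and position $x$, on the side of $c$. Those of level $h_c$ are the \emph{roots} of $c$.
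\item Write $x^{(i)}$ for $x$ with its first $i$ coordinates set to zero. For $i<h_c$, join $(c,i,x)$ to $(c,i+1,x^{(i+1)})$. Join each terminal of the group of $c$, of position $x$, to $(c,1,x^{(1)})$ by a \emph{selector of $c$}. All these edges, including the selectors, are \emph{tree edges}.
\item If $c,c'$ are compatible, join all roots of $c$ to all roots of $c'$ by \emph{top edges}, omitting loops. For even $a$, do this only when $c,c'$ lie on different sides.
\item There are \emph{hubs} $t_A,t_B$ of level $h$. They are the same vertex if $a$ is odd, and are adjacent if $a$ is even. Each hub is joined to all vertices of level $h-1$ on its side, and to all roots of level $h$. A path with $D-k$ edges hangs from $t_A$, with levels increasing by one along it.
\item Let $u\neq v$ be low vertices whose positions are adjacent in $\Gamma$, with $u$ plain. Join them by a \emph{$\Gamma$-edge} if they have the same level, or if they have the same side and $u$ is one level above $v$.
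\end{enumerate}

Every edge changes the level by at most one. An edge between low vertices of different levels preserves the side. The only edges that descend from a low tree vertex are its tree edges.

The purpose of the trees and top edges is to let a cover connect all terminals cheaply. The $\Gamma$-edges give the small diameter, but a sparse set of them connects few pairs.

\begin{lemma}\label{lem:diam}
The graph $G$ has diameter $D$, and $\OPT_{\mathrm{s}}(G,a)=O(M|C^*|)$.
\end{lemma}
\begin{proof}
Let $u,v$ be low vertices of levels $i\geq j$. Take a walk with $k$ edges in $\Gamma$ between their positions. Follow it through plain vertices on the side of $v$, staying at level $i$ and then descending in the last $i-j\leq k-1$ steps. The first step does not change the level, so consecutive vertices are equal or joined by a $\Gamma$-edge. Thus $d_G(u,v)\leq k$.

Let $H_0$ consist of the edges at the hubs, the hanging path, and the edge from each vertex of level less than $h-1$ to the relay one level above it with the same side and position. In $H_0$ a low vertex of level $i$ reaches the hub of its side in $h-i$ steps. So in $H_0$ each vertex of level $h$ is within distance $k$ of every vertex of level at most $h$. In $G$, the distance from $t_A$ to a terminal of side $B$ is exactly $k$: it is at least $h$, and for even $a$ a descending path from $t_A$ stays on side $A$. With the hanging path, the diameter is therefore $D$.

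Add to $H_0$ all top edges and all tree edges, except the selectors of representatives outside $C^*$. Two representatives give at most $p^2\leq p^k$ top edges for odd $a$, and at most $p^3\leq p^k$ for even $a$. Since $C^*$ meets every group, the resulting subgraph has $O(M|C^*|)$ edges.

In $H_0$, a pair at distance more than $a$ consists of two terminals, which lie on different sides if $a$ is even. Their groups contain compatible representatives $c,c'\in C^*$. The two trees and a top edge then give a path of length at most $h_c+1+h_{c'}=a$.
\end{proof}

\begin{lemma}\label{lem:sound}
$\OPT_{\mathrm{s}}(G,a)\geq M|C^*|/2$.
\end{lemma}
\begin{proof}
Let $H$ be feasible. We may assume that $|E(H)|\leq QM=Q^3p^k$. Let $H'$ consist of the $\Gamma$-edges and tree edges of $H$ that join low vertices.

Consider a path of $H$ with at most $a$ edges between terminals on different sides, and suppose that it is not contained in $H'$. We claim that its first and last edges are selectors of compatible representatives. If $a=2h-1$, the path cannot reach level $h$. So it uses a top edge, and it must descend at every step from both ends of that edge. If $a=2h$, the path visits a vertex $w$ of level $h$ and descends at every step from $w$ in both directions. The two neighbors of $w$ on the path lie on different sides. So $w$ is a root, and the path uses a top edge and a tree edge at $w$. In both cases the path continues down along tree edges, which proves the claim.

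We next show that $H'$ connects few pairs. Each position carries $O(Q^3)$ vertices, and the $\Gamma$-edges of $H'$ project to a subgraph of $\Gamma$ with at most $Q^3p^k$ edges. Their adjacency matrix is dominated by the tensor product of that subgraph's matrix with an all-ones matrix of order $O(Q^3)$. By Lemma~\ref{lem:expander} its norm is $O(Q^{9/2}\sqrt p\log^3p)$. Each vertex has at most $Q$ ascending and $Q^2p$ descending tree edges, so the tree edges contribute a norm of at most $2\sqrt{Q^3p}$. If $X$ is the adjacency matrix of $H'$, the number of pairs within distance $a$ in $H'$ is at most
\[
\mathbf 1^{\mathsf T}(I+X)^a\mathbf 1\leq n(1+\|X\|)^a
=O\bigl(Q^{5a+3}p^{2k-1/2}\log^{3a}p\bigr)\leq M^2/4.
\]
Here we used $n=O(Q^3p^k)$, $a\leq2k-1$ and $p^{1/4}\geq Q^{5a+3}$.

Choose one terminal from each group, independently and uniformly. With probability at least $3/4$, no two chosen terminals are within distance $a$ in $H'$. Let $C$ be the set of representatives that have a selector in $H$ at a chosen terminal. Then $\E|C|\leq|E(H)|/M$, so $|C|\leq2|E(H)|/M$ with probability at least $1/2$. For some choice both events occur, and then $C$ is a cover by the claim.
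\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By Lemmas~\ref{lem:diam} and~\ref{lem:sound} and by~\eqref{eq:static}, both optima are $\Theta(M|C^*|)$. Since $n=Q^{O(1)}$, we have $2^{\log^{1-\epsilon}n}=o(2^{\log^{1-\epsilon/2}Q})$. Now apply Theorem~\ref{thm:minrep}.
\end{proof}

\subsection{A polynomial lower bound}

\begin{theorem}\label{thm:poly}
There is a constant $\gamma>0$ with the following property. Fix $\eta\in(0,1]$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm, given a graph $G$ with $(1+o(1))n$ edges and a number $\beta$, can distinguish between
\[
\OPT(G,D)\leq\beta\qquad\text{and}\qquad
\OPT\bigl(G,\lfloor D+D^{1-\eta}\rfloor\bigr)>n^{\gamma\eta}\beta.
\]
In particular, MAL is hard to approximate within $n^{\gamma\eta}$ at every age between $D$ and $D+D^{1-\eta}$.
\end{theorem}

We go through an intermediate problem. A \emph{layered instance} is a digraph with layers $V_0,\dots,V_\ell$, whose arcs go from one layer to the next and have nonnegative integer lengths. It comes with a set of \emph{demands} $P\in V_0\times V_\ell$, each at a finite distance $d_P$. A \emph{preserver} is a set of nodes that contains a shortest path for every demand.

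We reduce from the NP-complete problem Exact Cover~\cite{Kar}. After padding, an instance consists of subsets $S_1,\dots,S_m$ of a universe $S_*\subseteq[m]$, and we ask whether some of them partition $S_*$. Asymptotic notation refers to $m\to\infty$. Set
\[
c=83,\qquad d=2^{95},\qquad \ell=2mc+1,\qquad q=p^{40},\qquad U=\lfloor p/\ell\rfloor,
\]
where $p$ is a prime between $\ell^{2d}$ and $2\ell^{2d}$. Over $\F_q$, define $g_i=\sum_{j\in S_i}X^j$ and $g=\sum_{j\in S_*}X^j$. Since $p>m$, an exact cover exists if and only if $\sum_iw_ig_i=g$ for some $w\in\{0,1\}^m$.

Each demand will check this identity at two points. A node shows the current partial sum at one point, and stores the partial sum at the other point under a mask. The masks force a solution to pay for every value that it shows often. A cheap solution thus has few such values, and only few polynomials fit them.

A \emph{program} is a tuple $(r_1,r_2,\kappa_1,\dots,\kappa_c)\in\F_q^{c+2}$, and a \emph{state} is an element of $\F_q^2$. A \emph{run} of the program is a sequence of states $v^0,\dots,v^m$ with
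\[
v^0=0,\qquad v^i-v^{i-1}\in\{0,(g_i(r_1),g_i(r_2))\},\qquad v^m=(g(r_1),g(r_2)).
\]
Identify $\F_p^d$ with the field $F=\F_{p^d}$ by choosing a basis, and fix an $\F_p$-linear surjection $\Pi:F\to\F_q^{c+2}$. A \emph{direction} is a vector $u\in\{0,\dots,U-1\}^d$, which we also view as an element of $F$. Its program is $\pi(u)=\Pi(u^{c+1})$.

The layers $V_0$ and $V_\ell$ are copies of $F$, and the inner layers are copies of $F\times\F_q^3$. The first coordinate of a node is its \emph{position}. The inner layers are divided into \emph{blocks} $(i,\nu)\in[m]\times[2]$ of $c$ consecutive layers each, in lexicographic order. In the $t$-th layer of block $(i,\nu)$, a program \emph{encodes} the state $(v_1,v_2)$ by the last three coordinates
\[
(r_\nu,\ v_\nu,\ v_{3-\nu}+\kappa_t).
\]
For a fixed program this encoding is injective. Nodes of $V_0$ encode only the state $0$, and nodes of $V_\ell$ encode only $(g(r_1),g(r_2))$.

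For any two consecutive layers, any $z\in F$ and any direction $u$, add an arc of length $\|u\|^2$ from the node at position $z$ that encodes a state $v$ under $\pi(u)$ to the node at position $z+u$ that encodes $v'$ under $\pi(u)$, whenever $v'=v$. For arcs that enter block $(i,1)$ from the preceding layer, also allow $v'=v+(g_i(r_1),g_i(r_2))$. The demands are the pairs $(z,z+\ell u)$, for all $z\in F$ and all directions $u$. The instance can be built in time $p^{O(1)}$, which is polynomial in $m$.

We can check in polynomial time whether every program has a run. If one does not, there is no exact cover and we are done. So assume that all do. Suppose that a path for the demand $(z,z+\ell u)$ uses directions $u_1,\dots,u_\ell$. Since $\ell U\leq p$, the equality $\sum u_j=\ell u$ holds over the integers, and the path has length $\ell\|u\|^2+\sum\|u_j-u\|^2$. Hence the shortest paths are exactly those that visit the positions $z+ju$ and encode a run of $\pi(u)$. All arc lengths and all $d_P$ are at most $K=\ell dU^2$, and $\ell K=O(p^2)$.

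The next lemma says that the program of a demand is almost independent of any $c$ of its positions. Its proof is the standard differencing argument of Weyl, in the form used by Gowers~\cite{Gow}. A \emph{test} is a function $\tau(z,u)=\prod_{j\in J}f_j(z+ju)$, where $J$ is a set of at most $c$ integers and $f_j:F\to\{0,1\}$.

\begin{lemma}\label{lem:pseudo}
Let $z\in F$ and the direction $u$ be uniform and independent. For every test $\tau$ and program $\pi_0$,
\[
\bigl|\E[\mathbf 1_{\pi(u)=\pi_0}\,\tau]-q^{-(c+2)}\E[\tau]\bigr|\leq p^{-4000}.
\]
\end{lemma}
\begin{proof}
Expand $\mathbf 1_{\pi(u)=\pi_0}$ in the characters of $\F_q^{c+2}$. The trivial character gives the main term. The others have total weight at most $1$ and have the form $\chi(\xi u^{c+1})$, where $\xi\neq0$ and $\chi$ is a fixed nontrivial additive character of $F$.

The directions have density at least $(2\ell)^{-d}$ in $F$. They form a product of intervals, so the Fourier coefficients of their indicator have absolute sum at most $(2+\ln p)^d$. At the cost of a factor $(2\ell(2+\ln p))^d\leq p$, it therefore suffices to bound
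\[
I=\Bigl|\E_{z,u\in F}\Phi(u)\prod_{j\in J}f_j(z+ju)\Bigr|,
\qquad \Phi(u)=\chi(\xi u^{c+1}+\xi'u).
\]
Add constant factors so that $|J|=c$. Pick $j\in J$, substitute $z-ju$ for $z$, and apply Cauchy--Schwarz in $z$ to remove $f_j$. This bounds $I^2$ by an average, over $y\in F$, of expressions of the same form with one factor fewer and with $\Phi$ replaced by $\Delta_y\Phi(u)=\Phi(u+y)\overline{\Phi(u)}$. Repeating this and using Jensen's inequality gives
\[
I^{2^c}\leq\E_{y_1,\dots,y_c\in F}\Bigl|\E_{u\in F}\Delta_{y_1}\cdots\Delta_{y_c}\Phi(u)\Bigr|.
\]
The phase is now affine in $u$, with leading coefficient $(c+1)!\,\xi y_1\cdots y_c$. So the inner average vanishes unless some $y_i=0$. Thus $I\leq(c/p^d)^{1/2^c}\leq cp^{-4096}$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $Y=(\ell+1)p^dq^2$. If there is an exact cover, some preserver has at most $Y$ nodes. Otherwise every preserver has more than $p^3Y$ nodes.
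\end{lemma}
\begin{proof}
Given an exact cover $w$, put $f_i=\sum_{j\leq i}w_jg_j$. Take $V_0$, $V_\ell$, and all nodes $(z,r,f_i(r),y)$ in the layers of the blocks $(i,1)$ and $(i,2)$. This is a preserver of size at most $Y$.

Now suppose that there is no exact cover, and that $Z$ is a preserver with $|Z|\leq p^3Y$. Say that $\omega\in\F_q^2$ is \emph{present} at position $z$ of an inner layer $j$ if $(z,\omega,y)\in Z\cap V_j$ for at least $q/p$ values of $y$. Let $\beta_j(\omega)$ be the fraction of positions where this holds. Then
\begin{equation}\label{eq:mass}
\sum_{j,\omega}\beta_j(\omega)\leq\frac{p|Z|}{p^dq}\leq p^5q.
\end{equation}
Let $\Lambda$ be the set of $\omega$ with $\beta_j(\omega)\geq p^{-7}$ for some $j$. Then $|\Lambda|\leq p^{12}q=p^{52}$. Call a run \emph{listed} if $(r_\nu,v^i_\nu)\in\Lambda$ for all $i\in[m]$ and $\nu\in[2]$. Whether a listed run exists depends only on $(r_1,r_2)$. We prove two contradictory statements.

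\emph{Almost all pairs $(r_1,r_2)$ have a listed run.}
For a fixed program and each block $(i,\nu)$, consider the following tests.
\begin{enumerate}[(I)]
\item For each $\omega=(r_\nu,y)\notin\Lambda$ and each set $J$ of two layers of the block: $\omega$ is present at $z+ju$ for both $j\in J$.
\item For each state $v$ and each set $J$ of $c-1$ layers of the block: for all $j\in J$, the node encoding $v$ at $z+ju$ is in $Z$, but $(r_\nu,v_\nu)$ is not present there.
\end{enumerate}
Suppose that no test of the program $\pi(u)$ holds at $(z,u)$, and consider a shortest path in $Z$ for this demand. In each block, (II) shows that its pair $(r_\nu,v^i_\nu)$ is present in at least two layers. Then (I) shows that this pair lies in $\Lambda$. So the run is listed.

Each program has at most $pq^2$ tests. By Lemma~\ref{lem:pseudo}, replacing $\pi(u)$ by a uniform program independent of $(z,u)$ changes the expected number of tests that hold by at most $pq^{c+4}p^{-4000}=o(1)$. We bound the expectation for such a program.

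The positions of a demand in two layers $j\neq j'$ determine $(z,u)$. So $\omega$ is present at both with probability at most $(2\ell)^d\beta_j(\omega)\beta_{j'}(\omega)$. Since $r_\nu$ is uniform, \eqref{eq:mass} bounds the contribution of (I) by
\[
q^{-1}\cdot p^5q\cdot c\,p^{-7}(2\ell)^d=o(1).
\]
The masks $\kappa_t$ are uniform and independent, so each test (II) holds with probability at most $p^{-(c-1)}$. Their contribution is at most $2mcq^2p^{-82}=o(1)$.

Thus a $1-o(1)$ fraction of the demands have a listed run. By Lemma~\ref{lem:pseudo} with $\tau=1$, the distribution of $\pi(u)$ is $o(1)$-close to uniform. This proves the statement.

\emph{Almost no pair $(r_1,r_2)$ has a listed run.}
Call a polynomial of degree at most $m$ \emph{heavy} if its graph has at least $p^{-13}q$ points in $\Lambda$. The graphs of two distinct such polynomials share at most $m$ points. If there were $2p^{25}$ heavy polynomials, inclusion--exclusion would give $|\Lambda|\geq2p^{52}-2mp^{50}>p^{52}$. Hence the set $\mathcal F$ consisting of $0$ and the heavy polynomials has size at most $2p^{25}$.

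A run has the form $v^i=(f_i(r_1),f_i(r_2))$, where $f_i=\sum_{j\leq i}w_jg_j$ for some $w\in\{0,1\}^m$. Since there is no exact cover, $f_m\neq g$. If all $f_i$ lie in $\mathcal F$, then a member of $\mathcal F\setminus\{g\}$ agrees with $g$ at $r_1$ and $r_2$. Otherwise, the first $f_i$ outside $\mathcal F$ is a non-heavy member of $\mathcal F+g_i$. If the run is listed, its graph meets $\Lambda$ over both $r_1$ and $r_2$. So the fraction of pairs with a listed run is at most
\[
|\mathcal F|\bigl((m/q)^2+mp^{-26}\bigr)=o(1).\qedhere
\]
\end{proof}

We now turn the layered instance into an instance of MAL. Each node becomes a long path, and each demand is repeated at many starting times. A path that the solution uses then needs many labels per edge, while an unused path needs few.

Let $N=p^{O(1)}$ be an integer that is at least $K$, at least $Y$, and at least the total number of nodes, arcs and demands. Put
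\[
L=2N,\qquad W=N^4,\qquad \delta=(\ell+1)W+(\ell+5)L,\qquad h=(\delta+1)/2.
\]
We first build an undirected graph with edge lengths.
\begin{enumerate}
\item Each node $x$ becomes an edge $x^-x^+$ of length $W$, its \emph{wire}. An arc $xy$ of length $w$ becomes an edge $x^+y^-$ of length $L+w$.
\item For $x\in V_0\cup V_\ell$ and $j\in[L]_0$, an \emph{anchor} $(x,j)$ is joined by an edge of length $L+j$ to $x^-$ if $x\in V_0$, and to $x^+$ if $x\in V_\ell$.
\item A \emph{request} is a pair $\alpha=(P,j)$, where $P=(x,y)$ is a demand and $j\in[N]$. It has two \emph{ports} $s_\alpha$ and $t_\alpha$. They are joined by edges of length $L$ to $(x,j)$ and $(y,L-j-d_P)$, respectively.
\item Give the requests distinct binary codes of a common length $O(\log N)$, all starting with $0$. For each index $i$ and bit $\epsilon$, add a \emph{bypass} edge $o^-_{i,\epsilon}o^+_{i,\epsilon}$ of length $\delta-2L$. Join $o^-_{i,\epsilon}$ to every $s_\alpha$ whose $i$-th bit is $\epsilon$, and $o^+_{i,\epsilon}$ to every $t_\alpha$ whose $i$-th bit is not $\epsilon$, by edges of length $L$.
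\item Add a \emph{hub}. For each edge above that is not incident to a port, join its midpoint to the hub. If the edge has length $w$, the new edge has length $h-L-w/2\geq1/2$.
\item Attach to each port a pendant edge of length $1$, its \emph{stub}. The free end is its \emph{tip}.
\end{enumerate}
For an even integer $b$, obtain $G$ by replacing every edge of length $w$ with a path of $bw$ edges. Step~5 adds $O(YN)$ edges of length $O(\ell W)$, and the edges at ports have total length $O(W)$. Hence $n=O(\ell YNWb)$. Also $|E(G)|\leq(1+O(1/b))n$.

Below, \emph{length} and \emph{distance} are measured before multiplying by $b$, and a \emph{stub vertex} is a vertex of a stub other than its port. Every non-port vertex of steps 1--4 is at distance exactly $h-L$ from the hub. So every port is at distance exactly $h$ from the hub, and all vertices except stub vertices are within distance $h$ of it.

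Assign coordinates $\theta$ to the vertices of steps 1--4 as follows. Put $\theta(s_\alpha)=0$ and $\theta(t_\alpha)=\delta-L$. The anchors of $V_0$ and the vertices $o^-_{i,\epsilon}$ get $L$. The anchors of $V_\ell$ and the vertices $o^+_{i,\epsilon}$ get $\delta-2L$. For $x\in V_i$, put $\theta(x^-)=2L+i(W+L)$ and $\theta(x^+)=\theta(x^-)+W$.

\begin{lemma}\label{lem:tight}
For a request $\alpha=(P,j)$, the paths from $s_\alpha$ to $t_\alpha$ of length less than $\delta+1$ are exactly those that pass through the two anchors of $\alpha$ and follow a shortest path for $P$ between them. They have length $\delta$.
\end{lemma}
\begin{proof}
A path through the hub has length at least $2h=\delta+1$. Each edge of steps 1--4 changes $\theta$ by at least $L$ and by at most its length. So a path that avoids the hub and ever decreases $\theta$ has length at least $\delta+L$. No bypass is attached to both $s_\alpha$ and $t_\alpha$. The remaining paths therefore pass through the anchors and follow a directed path for $P$. If that directed path has length $w$, the total length is $\delta+w-d_P$, and $w-d_P$ is a nonnegative integer.
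\end{proof}

\begin{lemma}\label{lem:mal}
The graph $G$ has diameter $D=(\delta+2)b$. Moreover:
\begin{enumerate}[i)]
\item if some preserver has at most $Y$ nodes, then $\OPT(G,D)=O(\ell YNWb\log N)$;
\item if every preserver has at least $Y'$ nodes, then $\OPT(G,D+b-1)\geq Y'NWb/(K+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $D=(\delta+2)b$. By Lemma~\ref{lem:tight}, the two tips of a request are $D$ edges apart. From any preserver $Z$ we construct a feasible labeling of age $D$, which shows that the diameter is $D$.

Take the pivot labelings at the hub at times $hb$ and $(h+1)b$. Since $2h+1=\delta+2$, they connect all pairs in which at least one vertex is not a stub vertex. Take also the pivot labeling at the midpoint of each bypass at time $D/2$. It connects all stubs whose ports are attached to that bypass. Two ports share a bypass unless they are $s_\alpha$ and $t_\alpha$ for the same $\alpha$. So far we have used $O(n\log N)$ labels.

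For each request, take a path between its tips that follows a shortest path inside $Z$, and label it with the times $1,\dots,D$ in each direction. The labeling is now feasible.

Consider any such path for a request $(P,j)$, and a node $x$ at distance $d'$ from the source of $P$ along it. The number of edges of the path that precede the wire of $x$ is
\begin{equation}\label{eq:offset}
(1+\theta(x^-)+e)\,b,\qquad\text{where } e=j+d'\in[j,j+K].
\end{equation}
We call $e$ the \emph{offset}. There are at most $L$ offsets, so these paths put $O(|Z|NWb)$ labels on wires. There are at most $N^2$ requests, and each path has length $O(\ell N)$ outside the wires. They therefore put $O(Wb)$ labels elsewhere. This proves (i).

For (ii), let $\lambda$ be a feasible labeling of age at most $D+b-1$. For each request choose a temporal path from the tip of $s_\alpha$ to the tip of $t_\alpha$. By Lemma~\ref{lem:tight} it follows a shortest path for its demand and has exactly $D$ edges. Its $i$-th edge is therefore used at a time in $[i,i+b-1]$.

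Let $Z_e$ be the set of nodes whose wire is used with offset $e$ by a chosen path. By~\eqref{eq:offset}, different offsets require different labels on each of the $Wb$ edges of a wire. Thus $|\lambda|\geq Wb\sum_e|Z_e|$. For every $j\in[N]$, the set $Z_j\cup\dots\cup Z_{j+K}$ is a preserver. Summing over $j$ gives $(K+1)\sum_e|Z_e|\geq NY'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Choose $b=2(\delta+2)^{\lceil1/\eta\rceil}$. Then $D\leq b^{1+\eta}$, so $D^{1-\eta}<b$ and $\lfloor D+D^{1-\eta}\rfloor\leq D+b-1$. The graph has $(1+o(1))n$ edges, and $n\leq p^{C/\eta}$ for an absolute constant $C$.

Let $\beta$ be the upper bound in Lemma~\ref{lem:mal}(i). By Lemmas~\ref{lem:gap} and~\ref{lem:mal}, an exact cover gives $\OPT(G,D)\leq\beta$. If there is no exact cover, then
\[
\frac{\OPT(G,D+b-1)}{\beta}
=\Omega\Bigl(\frac{p^3}{\ell K\log N}\Bigr)
=\Omega\Bigl(\frac p{\log p}\Bigr)>\sqrt p.
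\]
The theorem follows with $\gamma=1/(2C)$.
\end{proof}

\section{An Approximation Algorithm for MAL}\label{sec:alg}

\begin{theorem}\label{thm:alg}
There is a randomized polynomial-time algorithm for MASL, and hence for MAL, that always returns a feasible labeling and whose expected size is $O(\sqrt n\log^{5/2}n)$ times the optimum.
\end{theorem}

We first describe the idea. We sample a set $H$ of labels from an optimal fractional solution. If $H$ does not connect a pair, we show that the pair can pass through many vertex--time pairs while using few labels outside $H$. When these involve many vertices, a small random set of hubs hits one of them. When they involve few vertices, each such vertex can be visited during a long time interval. The spare time lets nearby terminals share a route, so these hubs are cheaper and we can afford more of them.

Let $S$ be the terminal set, with $|S|\geq2$, and let $\OPT$ be the optimum. The labeled edges of a feasible solution connect $S$. So the standard $2$-approximation for Steiner Tree gives a tree $T$ that contains $S$ and has $\tau\leq2\,\OPT$ edges. If $a\geq2\tau$, we return a pivot labeling of $T$ at time $\tau$. From now on assume that $a+1\leq2\tau<2n$. Let $\alpha=\sqrt{n\log n}$, and let $\mathcal L$ be the set of powers of two in $[a+1]$, including $1$.

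The \emph{time-expanded digraph} has a node $(v,t)$ for each $v\in V$ and $t\in[a]_0$. It has \emph{waiting arcs} $(v,t-1)\to(v,t)$. Each label $(\{v,w\},t)$ with $t\in[a]$ gives two more arcs, $(v,t-1)\to(w,t)$ and $(w,t-1)\to(v,t)$.

We solve the following linear program. It has a variable $x_{e,t}\geq0$ for each label and minimizes their sum. For each ordered pair of terminals $(s,u)$, it requires a unit flow from $(s,0)$ to $(u,a)$ that puts a total of at most $x_{e,t}$ on the two arcs of each label $(e,t)$. Its value is at most $\OPT$. Let $H$ contain each label independently with probability $\min\{1,7\alpha x_{e,t}\ln n\}$.

Let $Z$ be a set of nodes and let $\phi:Z\to[a]_0$. A label is \emph{rising} for $(Z,\phi)$ if one of its arcs $z\to z'$ has both ends in $Z$ and satisfies $\phi(z')>\phi(z)$. The next lemma adapts the union bound of~\cite{BBMRY}.

\begin{lemma}\label{lem:net}
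With probability at least $1-1/n$, the following holds for all $(Z,\phi)$. If $H$ contains no rising label, then the rising labels have total $x$-value at most $|Z|/\alpha$.
\end{lemma}
\begin{proof}
There are at most $(n(a+1)^2)^j\leq n^{5j}$ pairs $(Z,\phi)$ with $|Z|=j\geq1$. If the rising labels of such a pair have total value above $j/\alpha$, then $H$ misses them all with probability at most $n^{-7j}$. Finally, $\sum_{j\geq1}n^{-2j}\leq1/n$.
\end{proof}

The \emph{cost} of a path in the time-expanded digraph is the number of its labels outside $H$. Fix terminals $s$ and $u$. Let $\phi(z)$ be the least cost of a path from $(s,0)$ to $z$, and let $\psi(z)$ be the least cost of a path from $z$ to $(u,a)$. These values are infinite if there is no such path, and at most $a$ otherwise. For $\ell\in\mathcal L$, put
\[
Z_\ell=\{z:\phi(z)<2\ell\text{ and }\psi(z)<2\ell\}.
\]

\begin{lemma}\label{lem:many}
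Suppose that the event of Lemma~\ref{lem:net} holds and that $H$ does not connect $s$ to $u$. Then $\sum_{\ell\in\mathcal L}|Z_\ell|/\ell\geq\alpha/2$.
\end{lemma}
\begin{proof}
Decompose the unit flow of $(s,u)$ into paths. On each path, the largest value of $\max\{\phi,\psi\}$ lies between $1$ and $a$. Let $f_\ell$ be the flow on the paths for which it lies in $[\ell,2\ell)$. These paths stay inside $Z_\ell$, and $\sum_{\ell\in\mathcal L}f_\ell=1$.

The functions $\phi$ and $a-\psi$ increase by at most one along any arc. They do not increase along waiting arcs or arcs of labels in $H$. Also, $\phi$ vanishes at the start of a path and $\psi$ vanishes at its end. Hence each path counted by $f_\ell$ uses at least $\ell$ labels that are rising for $(Z_\ell,\phi)$ or for $(Z_\ell,a-\psi)$. Neither pair has a rising label in $H$, so Lemma~\ref{lem:net} gives $\ell f_\ell\leq2|Z_\ell|/\alpha$. Divide by $\ell$ and sum.
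\end{proof}

We next form the clusters of terminals that will share routes. For $\sigma\in\mathcal L$, let $\rho=\lfloor(\sigma-1)/4\rfloor$ and $g_\sigma=2\rho$. Choose a maximal set of vertices of $T$ at pairwise distance more than $\rho$ in $T$. Their balls of radius $\lfloor\rho/2\rfloor$ in $T$ are disjoint, and each has at least $\sigma/8$ vertices. So there are $O(\tau/\sigma)$ chosen vertices. A shortest path forest of $T$ rooted at them has depth at most $\rho$. The terminals in one tree of this forest form a \emph{$\sigma$-cluster}.

The algorithm takes the union of the following labels, discarding times outside $[a]$.
\begin{enumerate}
\item The labels of $H$, together with their shifts in time by $+g_\sigma$ and by $-g_\sigma$ for each $\sigma\in\mathcal L$.
\item For each $\sigma$ and each tree of its forest, the pivot labelings of that tree at its root at times $\rho$ and $a-\rho$. They connect any two terminals of a $\sigma$-cluster during $[1,g_\sigma]$, and again during $[a-g_\sigma+1,a]$.
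\item Select each triple $(v,\ell,\sigma)\in V\times\mathcal L\times\mathcal L$ independently with probability
\[
\min\Bigl\{1,\frac{12\sigma\ln n}{\alpha\ell}\Bigr\}.
\]
For each selected triple and each $\sigma$-cluster $C$, treat the following two paths, if they exist.
\begin{itemize}
\item Among the paths of cost less than $2\ell$ from $C\times\{0\}$ to a node $(v,t)$, take one with the smallest $t$. Add its labels outside $H$, shifted by $+g_\sigma$.
\item Among the paths of cost less than $2\ell$ from a node $(v,t)$ to $C\times\{a\}$, take one with the largest $t$. Add its labels outside $H$, shifted by $-g_\sigma$.
\end{itemize}
\end{enumerate}
The paths in step~3 are found by shortest path computations. If the union is infeasible, the algorithm returns instead the union of the pivot labelings at all terminals at time $0$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Fix an $H$ for which the event of Lemma~\ref{lem:net} holds, and a pair $(s,u)$ that $H$ does not connect. Let $\sigma_{v,\ell}$ be the number of times $t$ with $(v,t)\in Z_\ell$.

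We claim that selecting any triple $(v,\ell,\sigma)$ with $\sigma\leq\sigma_{v,\ell}$ connects $s$ to $u$. Let $t_1$ and $t_2$ be the first and last of these times. Then $t_2-t_1\geq\sigma-1\geq2g_\sigma$. The first path chosen for the cluster of $s$ starts at some terminal $s'$ and reaches $v$ by time $t_1$. The second path chosen for the cluster of $u$ starts at $v$ at time $t_2$ or later, and ends at some terminal $u'$. Steps~1 and~3 contain all labels of both shifted paths. So we can travel from $s$ to $s'$ by time $g_\sigma$, and then to $v$ by time $t_1+g_\sigma\leq t_2-g_\sigma$. From there we reach $u'$ by time $a-g_\sigma$, and $u$ by time $a$. This proves the claim.

For each $(v,\ell)$ with $\sigma_{v,\ell}\geq1$, there is a $\sigma\in\mathcal L$ with $\sigma_{v,\ell}/2<\sigma\leq\sigma_{v,\ell}$. Also $\sum_v\sigma_{v,\ell}=|Z_\ell|$. By Lemma~\ref{lem:many}, the probability that none of these triples is selected is at most
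\[
\exp\Bigl(-\frac{6\ln n}{\alpha}\sum_{\ell\in\mathcal L}\frac{|Z_\ell|}{\ell}\Bigr)\leq n^{-3}.
\]
Hence the union is infeasible with probability at most $2/n$. The alternative output has at most $n|S|\leq n(\tau+1)$ labels, so it contributes $O(\OPT)$ to the expectation.

Step~1 uses $O(\alpha\log^2n)\cdot\OPT$ labels in expectation, and step~2 uses $O(\tau\log n)$. A selected triple adds $O(\ell\tau/\sigma)$ labels, so every triple contributes $O(\tau\log n/\alpha)$ in expectation. There are $O(n\log^2n)$ triples. The expected size is therefore
\[
O\Bigl(\alpha\log^2n+\frac{n\log^3n}{\alpha}\Bigr)\cdot\OPT
=O(\sqrt n\log^{5/2}n)\cdot\OPT.\qedhere
\]
\end{proof}

\section{Extensions and Variants}

Since MASL contains MAL, both lower bounds apply to MASL, and by Theorem~\ref{thm:alg} its best ratio is also $n^{\Theta(1)}$. As observed in~\cite{CDO}, replacing every edge by two opposite arcs changes the optimum by a factor of at most two. It also preserves the diameter, so the inapproximability bounds of Theorems~\ref{thm:threshold} and~\ref{thm:poly} hold for the directed version of MAL, after decreasing $\gamma$. All our reductions are deterministic. They therefore also rule out randomized algorithms under the corresponding randomized assumptions, such as $\mathrm{NP}\not\subseteq\mathrm{BPP}$ for Theorem~\ref{thm:poly}.

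\section{Conclusion and Open Questions}

We showed that the best approximation ratio for MAL lies between $n^\gamma$ and $\tilde O(\sqrt n)$. For every fixed diameter $D\geq2$, the problem stays hard at all ages below $2D$.

Several questions remain. The first is to determine the exponent, and whether a polynomial lower bound holds for some fixed age under $\mathrm{P}\neq\mathrm{NP}$. The second is the exact complexity at the two ages $2D$ and $2D+1$. There the optimum can be approximated within an additive $2$ and $1$, respectively~\cite{CDO}, and our results do not decide whether it can be computed. Finally, the clustering in Section~\ref{sec:alg} uses undirected edges, and we do not know an $\tilde O(\sqrt n)$-approximation for directed graphs.

\end{document}
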